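\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\DCA}{\Delta^1_1\text{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\KDT}{\mathsf{KDT}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\title[A characterization of $\ATR_0$]{$\ATR_0$ is the weakest $\Pi^1_2$ theory which proves $\Delta^1_1$ comprehension}
\author{Claude}
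\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize Arithmetical Transfinite Recursion ($\ATR_0$) without reference to well-orderings. Our first main result is that every theory which is axiomatized by $\Pi^1_2$ sentences, or even by $\Sigma^1_3$ sentences, and which proves $\Delta^1_1$ comprehension, proves $\ATR_0$. Thus $\Gamma_0$ is the least proof-theoretic ordinal of such a theory, although $\Delta^1_1$ comprehension is conservative over Peano arithmetic. Our second main result is that a parallelizable $\Pi^1_2$ theory extending $\ACA$ proves $\ATR_0$ as soon as it proves unique choice, or merely $\Delta^1_1$ induction. As an application, we obtain a converse to the uniform version of Ichikawa's inversion theorem for $\omega$-model reflection. Finally, we use tagged tree forcing to show that the result for $\Sigma^1_3$ theories is sharp: it fails if comprehension is weakened to unique choice, and it fails if provability is weakened to truth in all $\omega$-models.
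\end{abstract}

\maketitle

\section{Introduction}

Suppose that a theorem asserts that every instance of some problem has a solution, and that this theorem implies comprehension for $\Delta^1_1$ predicates. How strong must it be? Could it be weaker than the statement that the Turing jump can be iterated along every well-ordering?

To make sense of these questions, we have to say what counts as a problem. In most theorems about countable structures, the relation between an instance and a solution is arithmetical, so the theorem is a $\Pi^1_2$ sentence. This includes theorems about well-orderings, once we accept a descending sequence as a solution. The system $\ATR_0$ is of this form, and so are many of its equivalents, such as comparability of well-orderings and K\"onig's duality theorem for countable graphs ($\KDT$).

There is a great deal of room below $\ATR_0$. It proves the systems $\SAC$ and $\DCA$ of $\Sigma^1_1$ choice and $\Delta^1_1$ comprehension. These hold in the $\omega$-model $\HYP$ of hyperarithmetic sets and are conservative over Peano arithmetic \cite{bs75}, whereas $\ATR_0$ fails in $\HYP$ and has proof-theoretic ordinal $\Gamma_0$ \cite{fms82}. Many other theories of hyperarithmetic analysis are now known \cite{steel78,mon06,bgs22}. None of them is given by a $\Pi^1_2$ sentence. Indeed, a reflection argument shows that a $\Sigma^1_3$ sentence which implies one of them must be false in $\HYP$ (see \cite[Lemma 4.18]{sy23} and \cite[Theorem 5.5]{has24}). That argument does not tell us how much such a sentence proves.

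The study of Weihrauch reducibility leads to the same issue. Kihara, Marcone, Pauly \cite{kmp20} searched for a counterpart of $\ATR_0$ in the Weihrauch degrees and found several. The problem $\ATR$ of building a jump hierarchy on a given well-ordering is Weihrauch equivalent to $\Delta^1_1$ comprehension. Goh \cite{goh19} introduced the two-sided problem $\ATR_2$, which corresponds to the $\Pi^1_2$ form of $\ATR_0$. He showed that it is much harder than $\ATR$, and that it is arithmetically Weihrauch equivalent to $\KDT$. One may ask whether this increase in strength is peculiar to $\ATR_2$, or whether it accompanies every attempt to obtain $\Delta^1_1$ comprehension from $\Pi^1_2$ axioms. We show that, as far as provability is concerned, it cannot be avoided:

\begin{quote}
A theory axiomatized by $\Sigma^1_3$ sentences proves $\DCA$ if and only if it proves $\ATR_0$ (Theorem \ref{thm:main}).
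\end{quote}

The theory need not be sound or computably axiomatized. The bound $\Sigma^1_3$ is optimal, since $\DCA$ is axiomatized by a $\Pi^1_3$ sentence.

This result singles out $\ATR_0$ as the weakest $\Pi^1_2$ extension of $\DCA$, and also of $\SAC$. It shows that no $\Pi^1_2$ theorem, natural or otherwise, lies strictly between these systems and $\ATR_0$. It also gives a general method for reversals: in order to derive $\ATR_0$ from a $\Pi^1_2$ theorem, it is enough to derive $\Delta^1_1$ comprehension.

Some theorems, such as $\KDT$, are parallelizable, meaning that a sequence of instances can be solved all at once. For these, much less is needed:

\begin{quote}
A parallelizable extension of $\ACA$ proves $\ATR_0$ if and only if it proves unique choice, if and only if it proves $\Delta^1_1$ induction (Theorem \ref{thm:parallel}).
\end{quote}

Note that $\Delta^1_1$ induction holds in every $\omega$-model. As an application of our results, we show that $\omega$-model reflection is uniformly invertible on the cone above a $\Pi^1_2$ sentence only if that sentence implies $\ATR_0$ (Corollary \ref{cor:inversion}). This is the converse of a recent result of Ichikawa \cite{ich26a}.

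In the last section we show that two natural strengthenings of our first result are false:

\begin{quote}
Some $\Sigma^1_3$ sentence implies unique choice but not $\ATR_0$ (Theorem \ref{thm:unique}). Another has the property that all of its $\omega$-models satisfy $\DCA$, but not all of them satisfy $\ATR_0$ (Theorem \ref{thm:omega}).
\end{quote}

The proof of our first result is based on the student--teacher interpretation of proofs, due to Kraj\'i\v{c}ek, Pudl\'ak, Takeuti \cite{kpt91}. Cook and Thapen \cite{ct06} used it to study choice schemes in bounded arithmetic. Kraj\'i\v{c}ek \cite{kra20} showed, under a hardness assumption on disjoint NP sets, that a student with a constant number of rounds cannot locate a failure of induction. We use a missing jump hierarchy in place of a hardness assumption. Our student is nondeterministic, because the solutions supplied by a $\Pi^1_2$ axiom need not be definable. Lemma \ref{lem:one_guess} deals with this difficulty.

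\section{Background}

\subsection{Theories and problems}

Our references are Simpson \cite{sim_book} for second-order arithmetic and Sacks \cite{sacks} for hyperarithmetic theory. We write $\omega$ for the standard natural numbers. Models need not be $\omega$-models. Tuples of numbers are coded bijectively, and a finite sequence of sets has exactly one code.

A sentence is $\Pi^1_2$ if it has the form $\forall \bar u\exists \bar v\,\theta$, and $\Sigma^1_3$ if it has the form $\exists \bar t\forall \bar u\exists \bar v\,\theta$. Here $\theta$ is arithmetical, and the tuples may contain variables of both sorts. A \emph{$\Pi^1_2$ theory} is one which can be axiomatized by a set of $\Pi^1_2$ sentences, and likewise for $\Sigma^1_3$. For example, $\ACA$ is a $\Pi^1_2$ theory. We allow the language to contain finitely many set constants.

An arithmetical formula $\theta(X,Y)$ defines a \emph{problem} $P$, in which the solutions to an instance $X$ are the sets $Y$ such that $\theta(X,Y)$. We also write $P$ for the sentence $\forall X\exists Y\theta(X,Y)$, and we call $P$ \emph{total} if this sentence is true. The \emph{parallelization} $\widehat P$ is the sentence $\forall X\exists Y\forall n\,\theta((X)_n,(Y)_n)$.

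\subsection{Choice, comprehension, and jump hierarchies}

We consider the following schemes, in which parameters are allowed.
\begin{itemize}
\item \emph{$\Sigma^1_1$ choice}: $\forall n\exists Y\theta(n,Y)\to\exists Z\forall n\,\theta(n,(Z)_n)$, for arithmetical $\theta$.
\item \emph{Unique choice} (also called weak $\Sigma^1_1$ choice): the same, with $\exists!Y$ in the hypothesis.
\item \emph{$\Delta^1_1$ comprehension}: if $\phi,\psi$ are $\Sigma^1_1$ and $\forall n(\phi(n)\leftrightarrow\neg\psi(n))$, then $\{n:\phi(n)\}$ exists.
\item \emph{$\Delta^1_1$ induction}: under the same hypothesis, induction holds for $\phi$.
\end{itemize}
Adding the first or the third scheme to $\ACA$ gives $\SAC$ or $\DCA$ respectively. $\ATR_0$ proves $\SAC$ \cite[Theorem V.8.3]{sim_book}, which proves $\DCA$, which proves both unique choice and $\Delta^1_1$ induction.

By the normal form theorem \cite[Lemma V.5.4]{sim_book}, two of these schemes can be stated over $\ACA$ in terms of trees. Unique choice says that if each tree in a sequence has exactly one path, then there is a sequence of paths. $\Delta^1_1$ comprehension says that if $\langle U_{n,i}\rangle_{n,\,i<2}$ is a sequence of trees and for each $n$ exactly one of $U_{n,0},U_{n,1}$ has a path, then $\{n:U_{n,1}\text{ has a path}\}$ exists.

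Let $L$ be a linear ordering with first element $0_L$. A \emph{jump hierarchy on $L$ starting with $X$} is a set $H=\{\langle a,n\rangle:a\in L,\ n\in H^a\}$ such that $H^{0_L}=X$ and $H^b=(\bigoplus_{a<_Lb}H^a)'$ for $b>_L0_L$. $\ACA$ proves that a well-ordering carries at most one jump hierarchy starting with $X$. Over $\ACA$, the system $\ATR_0$ is equivalent to the $\Pi^1_2$ sentence which says that for all such $L$ and $X$ there is either a descending sequence in $L$ or a jump hierarchy on $L$ starting with $X$ (see \cite[Theorem VIII.3.15]{sim_book}). The corresponding problem is $\ATR_2$, and its restriction to well-orderings is $\ATR$.

\section{Predicting a jump hierarchy} \label{section:predict}

Throughout this section, fix a model $\M$ of $\DCA$ in which $\ATR_0$ fails. In $\M$, fix a well-ordering $L$ and a set $X$ such that no jump hierarchy on $L$ starts with $X$. All hierarchies in this section start with $X$.

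\begin{defn}
Let $\eta(j,i,H)$ be the arithmetical formula which says that $j=\langle a,n\rangle$ with $a\in L$, that $H$ is a jump hierarchy on $L_{\leq a}$, and that $i$ is the value at $n$ of the characteristic function of $H^a$. We write $\pi(j)=i$ if $\exists H\eta(j,i,H)$.
\end{defn}

For each $j$, at most one pair $(i,H)$ satisfies $\eta(j,i,H)$ in $\M$. So $\pi$ is a $\Sigma^1_1$-definable partial function. We first show that any $\Sigma^1_1$ method of guessing the values of $\pi$ makes a mistake. We do not assume that $\M$ satisfies $\Sigma^1_1$ choice, so we cannot replace such a method by a function in $\M$. (A related implication, from $\omega$-model reflection for a separation principle to $\ATR_0$, appears in \cite[Corollary 4.4]{ich26b}.)

\begin{lem} \label{lem:one_guess}
Let $\gamma(j,i)$ be a $\Sigma^1_1$ formula with parameters such that $\M\models\forall j\exists i<2\,\gamma(j,i)$. Then in $\M$ there are $j$ and $i<2$ such that $\gamma(j,i)$ and $\pi(j)=1-i$.
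\end{lem}
\begin{proof}
We argue in $\M$. Let $I$ consist of those $a\in L$ for which there is a jump hierarchy on $L_{\leq a}$. This is a nonempty $\Sigma^1_1$-definable initial segment of $L$.

We claim that $I$ is not a set. If it were, then $\{j:\pi(j)=1\}$ would exist by $\Delta^1_1$ comprehension, because its complement consists of those $j=\langle a,n\rangle$ for which $a\notin I$ or $\pi(j)=0$. This set would be a jump hierarchy on $I$, so $I\neq L$. If $b$ is the least element of $L\setminus I$, one more jump shows that $b\in I$. This contradiction proves the claim.

Now suppose that the lemma fails. Then for $a\in I$ and every $n$, the only $i<2$ such that $\gamma(\langle a,n\rangle,i)$ is $\pi(\langle a,n\rangle)$. Define
\[ K=\{a\in L:\exists b\leq_La\,\exists n\,[\gamma(\langle b,n\rangle,0)\land\gamma(\langle b,n\rangle,1)]\}. \]
$I$ and $K$ are disjoint and $\Sigma^1_1$-definable. If their union were $L$, then $I$ would be a set. So there is some $c\in L$ outside both.

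Since $c\notin K$, for all $a\leq_Lc$ and all $n$ there is exactly one $i<2$ such that $\gamma(\langle a,n\rangle,i)$. Hence
\[ Y=\{\langle a,n\rangle:a\leq_Lc\land\gamma(\langle a,n\rangle,1)\} \]
exists by $\Delta^1_1$ comprehension. Since $c\notin I$, we have $I\subseteq L_{\leq c}$. Therefore $a\in I$ if and only if $a\leq_Lc$ and the restriction of $Y$ to $L_{\leq a}$ is a jump hierarchy. This definition of $I$ is arithmetical, contradicting the claim.
\end{proof}

Next we allow several guesses. A student is shown a sequence $s$ of length $k$. In round $l$ the student produces some numbers and sets, and guesses the value of $\pi((s)_l)$. A teacher then tries to refute the guess by exhibiting a hierarchy, which the student may use in later rounds.

\begin{defn}
Let $k\in\omega$. A \emph{$k$-round strategy} is a sequence of arithmetical formulas
\[ \rho_l(s,\bar w_0,H_0,\dots,\bar w_{l-1},H_{l-1},\bar w_l),\qquad l<k, \]
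with parameters in $\M$, of the following kind. Each $\bar w_l$ is a tuple of variables of either sort, whose first entry is a number variable $g_l$. For all values of the preceding variables, $\M$ satisfies $\exists\bar w_l(g_l<2\land\rho_l)$.

For $m\leq k$, an \emph{$m$-round refutation on $s$} is a choice of $\bar w_l,H_l$ in $\M$, for $l<m$, such that $\rho_l$ and $\eta((s)_l,1-g_l,H_l)$ hold for all $l<m$.
\end{defn}

The student sees all of $s$ at the start, so the teacher cannot choose its entries as play proceeds. We get around this by an induction similar to the proof of the nonspeedup theorem \cite{bggo93}.

\begin{lem} \label{lem:many_guesses}
Every $k$-round strategy has a $k$-round refutation on some sequence $s\in\M$ of length $k$.
\end{lem}
\begin{proof}
We prove the following by external induction on $m\leq k$: for every sequence $t\in\M$ of length $k-m$, there is an $m$-round refutation on some $s$ of length $k$ which ends with $t$. The case $m=0$ is trivial, and the case $m=k$ is the lemma.

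Suppose the statement holds for some $m<k$, and let $t$ have length $k-m-1$. Let $\gamma(j,i)$ say that there exist
\begin{itemize}
\item a sequence $s$ of length $k$ which ends with $\langle j\rangle^\frown t$,
\item an $m$-round refutation on $s$, and
\item a tuple $\bar w_m$ which satisfies $\rho_m$ together with these, and has $g_m=i$.
\end{itemize}
Since $m$ is standard, $\gamma$ is $\Sigma^1_1$. By the induction hypothesis and the definition of a strategy, $\forall j\exists i<2\,\gamma(j,i)$. Lemma \ref{lem:one_guess} gives $j$, $i$ and $H_m$ such that $\gamma(j,i)$ and $\eta(j,1-i,H_m)$. Adding $H_m$ to the witnesses for $\gamma(j,i)$ yields an $(m+1)$-round refutation.
\end{proof}

\section{Deriving $\ATR_0$ from $\Delta^1_1$ comprehension}

We now let the student build a model, while guessing in such a way that every binary string in the model is refuted at some point. The correct values will then determine a $\Delta^1_1$ cut.

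\begin{thm} \label{thm:model}
Let $\M$ be a countable model of $\DCA$ in which $\ATR_0$ fails. Then $\M$ has an extension $\N$ such that:
\begin{enumerate}
\item every $\Sigma^1_3$ sentence with parameters in $\M$ which holds in $\M$ also holds in $\N$;
\item both $\Delta^1_1$ induction and unique choice fail in $\N$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $L$, $X$, $\eta$ and $\pi$ as in section \ref{section:predict}. When a sequence $s$ of length $k$ is understood, we identify each $x<2^k$ with its binary expansion $x(0)\cdots x(k-1)$, most significant digit first. We set $x(l)=0$ if $x\geq2^k$ or $l\geq k$.

We introduce new constants $s,\bar w_0,H_0,\bar w_1,H_1,\dots$ and formulas $\rho_0,\rho_1,\dots$ by recursion. The number constant $s$ is available from the start. At step $l$, we select
\begin{itemize}
\item a $\Pi^1_2$ sentence $\forall\bar u\exists\bar v\,\theta_l(\bar u,\bar v)$ with parameters in $\M$ which holds in $\M$, and a tuple $\bar c_l$ of previously introduced constants which matches $\bar u$;
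\item a previously introduced number constant $x_l$.
\end{itemize}
Then we introduce constants $\bar w_l=(g_l,\bar v_l)$ and $H_l$, and let $\rho_l$ be
\[ \theta_l(\bar c_l,\bar v_l)\land g_l=x_l(l). \]
Since $\M$ is countable, we can arrange that every sentence and tuple as above are selected together at some step, and that every number constant is $x_l$ for some $l$.

If we regard the constants as variables, then $\rho_0,\dots,\rho_{k-1}$ is a $k$-round strategy for each $k\in\omega$. By Lemma \ref{lem:many_guesses} and compactness, the constants can be interpreted in an elementary extension $\M^*$ of $\M$ so that for all $l\in\omega$,
\[ |s|>l,\qquad\rho_l,\qquad\text{and}\qquad\eta((s)_l,1-g_l,H_l). \]
Let $\N$ consist of the interpretations of the new constants.

By construction, whenever $\forall\bar u\exists\bar v\,\theta$ holds in $\M$ and $\bar c\in\N$, there is some $\bar d\in\N$ such that $\M^*\models\theta(\bar c,\bar d)$. In particular, $\N$ contains $\M$ and is closed under addition and multiplication. Consider also the sentences
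\[ \forall\bar u\exists v\,[\exists z\,\phi(z,\bar u)\to\phi(v,\bar u)], \]
where $\phi$ is arithmetical and $v,z$ are number variables. These show, as in the Tarski--Vaught test, that arithmetical formulas are absolute between $\N$ and $\M^*$. Hence $\N$ satisfies every $\Pi^1_2$ sentence with parameters which holds in $\M$. Since $\M\subseteq\N$, this proves (1). It follows that $\N\models\ACA$, and that in $\N$ each $j$ has at most one pair $(i,H)$ with $\eta(j,i,H)$.

We turn to (2). Let $k=|s|$, which is nonstandard. For $l\in\omega$ let $b(l)=1-g_l$. Since $H_l\in\N$, we have $\pi((s)_l)=b(l)$ in $\N$. Every number in $\N$ is some $x_l$, and $x_l(l)=g_l$. Therefore:
\begin{equation} \label{eq:uncoded}
\text{for every $x<2^k$ in $\N$, there is $l\in\omega$ with $x(l)\neq b(l)$.}
\end{equation}

Let $\psi(x,Y)$ be the arithmetical formula which says that $Y$ codes a sequence of sets $\langle Y_0,\dots,Y_l\rangle$ with $l<k$, such that
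\[ \forall m<l\ \eta((s)_m,x(m),Y_m)\qquad\text{and}\qquad\eta((s)_l,1-x(l),Y_l). \]
In $\N$, each $x<2^k$ has exactly one such $Y$. For existence, take the least $l\in\omega$ given by (\ref{eq:uncoded}) and the sequence $\langle H_0,\dots,H_l\rangle$. Uniqueness follows from the uniqueness property of $\eta$. Call $x$ \emph{low} if $x(l)=0$ for this $l$, and \emph{high} if $x(l)=1$. Using $\psi$, both properties are $\Sigma^1_1$-definable in $\N$. So ``$x<2^k$ and $x$ is low'' is $\Delta^1_1$ in $\N$.

Externally, $x$ is low if and only if $\langle x(l)\rangle_{l\in\omega}$ precedes $b$ lexicographically. Thus the low numbers form an initial segment which contains $0$ and omits $2^k-1$. We claim that it has no greatest element. The sequence $b$ has infinitely many $1$'s, since otherwise a finite string followed by $0$'s would violate (\ref{eq:uncoded}). Suppose that $x$ is low and first differs from $b$ at $l$. Choose $l'>l$ with $b(l')=1$. Then $b(0)\cdots b(l'-1)$ followed by $0$'s is low and greater than $x$. This proves the claim, so $\Delta^1_1$ induction fails in $\N$.

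Finally, suppose that unique choice holds in $\N$. Apply it to $\psi$, assigning the empty set to each $x\geq2^k$. Lowness is arithmetical in the resulting sequence. This contradicts arithmetical induction.
\end{proof}

Our first main result follows.

\begin{thm} \label{thm:main}
For any $\Sigma^1_3$ theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ proves $\ATR_0$;
\item $T$ proves $\SAC$;
\item $T$ proves $\DCA$.
\end{enumerate}
\end{thm}
\begin{proof}
Only (3) $\Rightarrow$ (1) is new. If (3) holds and (1) fails, apply Theorem \ref{thm:model} to a countable model of $T$ in which $\ATR_0$ fails. We obtain a model of $T$ in which $\Delta^1_1$ induction fails. This contradicts (3).
\end{proof}

Since $\ATR_0$ is itself a $\Pi^1_2$ theory, and its ordinal is $\Gamma_0$ \cite{fms82}, we obtain

\begin{cor}
$\Gamma_0$ is the least proof-theoretic ordinal of a $\Pi^1_2$ theory which proves $\DCA$.
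\end{cor}

Theorem \ref{thm:main} can also be read as a conservation result.

\begin{cor}
$\ACA$ together with the failure of $\Delta^1_1$ comprehension is $\Pi^1_3$-conservative over $\ACA$ together with the failure of $\ATR_0$.
\end{cor}
\begin{proof}
If the former theory proves a $\Pi^1_3$ sentence $\phi$, then $\ACA+\neg\phi$ is a $\Sigma^1_3$ theory which proves $\DCA$. So it proves $\ATR_0$.
\end{proof}

\section{Parallelizable theories}

\begin{defn}
A theory is \emph{parallelizable} if it can be axiomatized by $\ACA$ together with a set of sentences of the form $\widehat P$.
\end{defn}

For such a theory, we do not have to assume the comprehension needed in Theorem \ref{thm:model}. The following lemma adapts an argument of Barwise and Schlipf \cite{bs75} (see also \cite[Theorem IX.4.4]{sim_book}). Ichikawa \cite{ich26a} proved it for $\omega$-model reflection principles.

\begin{lem} \label{lem:conservation}
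If $T$ is parallelizable, then $T+\SAC$ is $\Pi^1_2$-conservative over $T$.
\end{lem}
\begin{proof}
Let $T$ be axiomatized by $\ACA$ and the sentences $\widehat{P_e}$. Suppose that $\M\models T+\forall Y\phi(X,Y)$, where $\phi$ is arithmetical and $X\in\M$. We find a model of $T+\SAC+\forall Y\phi(X,Y)$.

Choose sets $W_0,W_1,\ldots\in\M$ such that the following hold in $\M$:
\begin{itemize}
\item $X$ and the set constants are columns of $W_0$;
\item every set computable from $W_m'$ is a column of $W_{m+1}$;
\item for $e\leq m$, every column of $W_m$ has a $P_e$-solution among the columns of $W_{m+1}$.
\end{itemize}
Let $\M^*$ be an $\aleph_1$-saturated elementary extension of $\M$. Let $\N$ have the same numbers as $\M^*$, and let its sets be the columns in $\M^*$ of the $W_m$, $m\in\omega$. Then $\N$ is closed under join, jump and Turing reducibility, so it satisfies $\ACA$. It also satisfies each $P_e$ and $\forall Y\phi(X,Y)$.

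Suppose $\N\models\forall n\exists Y\theta(n,Y)$ with $\theta$ arithmetical. Then $\M^*$ omits the type
\[ \{\neg\exists j\,\theta(n,(W_m)_j):m\in\omega\} \]
in the variable $n$. By saturation, there is a single $m$ such that $\forall n\exists j\,\theta(n,(W_m)_j)$. Taking the least $j$ for each $n$ gives a choice sequence in $\N$. So $\N\models\SAC$. It follows that $\N$ satisfies each $\widehat{P_e}$ as well.
\end{proof}

\begin{thm} \label{thm:parallel}
For any parallelizable theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ proves $\ATR_0$;
\item $T$ proves unique choice;
\item $T$ proves $\Delta^1_1$ induction.
\end{enumerate}
\end{thm}
\begin{proof}
We know that (1) implies (2) and (3). If (1) fails, then by Lemma \ref{lem:conservation} there is a countable model of $T+\SAC$ in which $\ATR_0$ fails. Theorem \ref{thm:model} turns it into a model of $T$ which refutes (2) and (3).
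\end{proof}

\subsection{Inverting $\omega$-model reflection}

For a formula $\psi(X)$, let $\RFN_\psi(X)$ say that for every $Y$, there is a countable coded $\omega$-model of $\ACA+\psi(X)$ which contains $X$ and $Y$. Satisfaction is expressed by relativizing quantifiers, so this formula is $\Pi^1_2$.

Let $\chi$ be a $\Pi^1_2$ sentence. Following \cite[Definition 2.2]{ich26b}, we say that $\omega$-model reflection is \emph{uniformly invertible on the cone above $\chi$} if every $\Pi^1_2$ formula $\phi(X)$ which implies $\chi$ over $\ACA$ is equivalent over $\ACA$ to some $\RFN_\psi(X)$. Ichikawa \cite[Theorem 1.1]{ich26a} proved an inversion theorem for sentences above $\ATR_0$, and observed that his proof is uniform in this sense \cite[Section 3]{ich26a}. We show that no larger cone is possible.

\begin{cor} \label{cor:inversion}
If $\omega$-model reflection is uniformly invertible on the cone above $\chi$, then $\ACA+\chi$ proves $\ATR_0$.
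\end{cor}
\begin{proof}
Let $\theta(n,Y,X)$ be arithmetical, and let $\phi(X)$ be $\chi\land\forall n\exists Y\theta(n,Y,X)$. Let $C$ be a new set constant. By hypothesis, $T=\ACA+\phi(C)$ is equivalent to $\ACA+\RFN_\psi(C)$ for some $\psi$. Hence $T$ is parallelizable, because a coded model of $\ACA$ which contains $Y$ contains every column of $Y$.

By Lemma \ref{lem:conservation}, $T$ proves $\exists Z\forall n\,\theta(n,(Z)_n,C)$. Since $\theta$ was arbitrary and $C$ does not occur in $\chi$, the theory $\ACA+\chi$ proves $\SAC$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Comparison with Weihrauch reducibility}

Theorem \ref{thm:main} has the following computational consequence.

\begin{cor} \label{cor:calls}
Let $P$ be a total problem such that $\ACA+P$ proves $\DCA$. Then $\ATR_2$ and $\KDT$ can be solved with a fixed finite number of successive calls to $P$, where the calls and the output are given by arithmetical functionals.
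\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and \cite{sim94}, $\ACA+P$ proves that every instance of either problem has a solution. Give this theory universal axioms by adding symbols for arithmetical predicates, least witnesses, arithmetical comprehension, and a Skolem function for $P$. By Herbrand's theorem, there are finitely many terms in the instance, one of which is always a solution. Evaluate them by calling $P$, reusing an earlier answer whenever an instance is repeated. Then check arithmetically which of them is a solution.
\end{proof}

Recall that $\Delta^1_1$ comprehension, as a Weihrauch problem, is equivalent to $\ATR$ \cite{kmp20}. The next proposition shows that in our results, a proof of $\DCA$ from $P$ cannot be replaced by an arithmetic Weihrauch reduction from $\ATR$ to $P$.

\begin{prop}
There is a total problem $P$ such that $\ATR$ is arithmetically Weihrauch reducible to $P$, but $\ATR_0$ fails in some $\omega$-model of $\ACA+\widehat P$.
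\end{prop}
\begin{proof}
Using Kleene--Brouwer orderings, uniformly compute from $X$ a linear ordering $L^X$ with a first element such that, provably in $\ACA$, $L^X$ is well-ordered if and only if no coded $\omega$-model of $\ATR_0$ contains $X$. A $P$-solution to $X$ is a jump hierarchy on $L^X$ starting with $X$.

By Friedman's $\omega$-model incompleteness theorem \cite[Theorem VIII.5.6]{sim_book} relativized to $X$, there is an $\omega$-model $\N_X$ of $\ATR_0$ which contains $X$ and in which $L^X$ is well-ordered. So $P$ is total. In reality $L^X$ is ill-founded, so every solution computes all $X$-hyperarithmetic sets \cite{ep70}. If $X$ is an instance of $\ATR$, we can search among the sets computable from such a solution for the required hierarchy. This gives the reduction.

Let $\M$ consist of the sets which are hyperarithmetic in the sense of $\N_\emptyset$. By \cite[Sections VIII.3, VIII.4]{sim_book}, $\M$ satisfies $\SAC$ and ``every set is hyperarithmetic'', so it does not satisfy $\ATR_0$. The model $\N_\emptyset$ has no coded $\omega$-model of $\ATR_0$. Hence for $X\in\M$, it contains exactly one $P$-solution to $X$. That solution is $\Delta^1_1$ in $\N_\emptyset$, so it lies in $\M$. Thus $\M$ satisfies $P$, and by choice it satisfies $\widehat P$.
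\end{proof}

\section{Two counterexamples}

In this section we show that Theorem \ref{thm:main} fails for unique choice, and that it fails for $\omega$-models. In both cases we build an $\omega$-model which contains a sequence of trees, together with paths through only some of them. The paths act as $\Sigma^1_1$ certificates which tell the student what to guess.

\subsection{Tagged trees}

We use a product version of Steel's forcing \cite{steel78}. Lemmas \ref{lem:retag}--\ref{lem:paths} are versions of his lemmas, and Lemma \ref{lem:persistent} is modeled on his proof of $\Delta^1_1$ comprehension. Related models appear in \cite{mon06,goh23}.

Fix a computable ill-founded linear ordering $\Lambda$ with no hyperarithmetic descending sequence, and identify its well-founded part with $\ck$ \cite{harrison68}. For $\alpha<\ck$, let $H_\alpha(D)$ be the jump hierarchy on $\Lambda_{\leq\alpha}$ starting with $D$. Let $\infty$ be a symbol greater than every element of $\Lambda$.

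\begin{defn}
A \emph{node} is a nonempty finite sequence of numbers. A \emph{tagging} is a map $u$ from the nodes to $\Lambda\cup\{\infty\}$ such that:
\begin{itemize}
\item every node of length one is tagged $\infty$;
\item if $\tau$ is a child of $\sigma$, then $u(\tau)<u(\sigma)$ or $u(\tau)=u(\sigma)\in\{0,\infty\}$;
\item no node has two children tagged $\infty$.
\end{itemize}
A \emph{condition} is the restriction of a tagging to a finite set of nodes closed under nonempty prefixes. For finite $F\subseteq\omega$, let
\[ D_F(u)=\{\sigma:u(\sigma)\neq0\}\oplus\{\sigma:\sigma(0)\in F,\ u(\sigma)=\infty\}. \]
\end{defn}

The taggings form a computable perfect Polish space, with basic open sets given by conditions. A condition \emph{forces} a property if comeager many of the taggings which extend it have that property. We use three standard facts (see \cite{kechris73} and \cite[IV.3]{sacks}). Forcing for a uniformly $\Delta^1_1$ sequence of properties is hyperarithmetic. Every nonmeager $\Delta^1_1$ set has a hyperarithmetic member. Comeager many $u$ satisfy $\omega_1^u=\ck$.

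For $1\leq\beta<\ck$, write $p\approx_{\beta,F}q$ if the conditions $p$ and $q$ have the same domain and for each $\sigma$ in it:
\begin{itemize}
\item $p(\sigma)=q(\sigma)$, or both tags are at least $\omega\beta$;
\item if $\sigma(0)\in F$, then $p(\sigma)=\infty$ if and only if $q(\sigma)=\infty$.
\end{itemize}

\begin{lem} \label{lem:retag}
If $p\approx_{\beta+1,F}q$ and $p'\supseteq p$, then there is $q'\supseteq q$ such that $p'\approx_{\beta,F}q'$.
\end{lem}
\begin{proof}
Let $\lambda=\omega(\beta+1)$. Choose $\delta$ with $\omega\beta\leq\delta<\lambda$ which exceeds all tags of $p'$ that lie below $\lambda$. Let $N$ bound the lengths of the nodes of $p'$. For each new node $\sigma$, let $q'(\sigma)=p'(\sigma)$ if $p'(\sigma)<\lambda$, or if $|\sigma|=1$, or if $\sigma(0)\in F$ and $p'(\sigma)=\infty$. Otherwise let $q'(\sigma)=\delta+(N-|\sigma|)$.

If $\sigma$ falls under the last clause, its parent has $p'$-tag at least $\lambda$. So the $q'$-tag of the parent is either at least $\lambda$ or equal to $q'(\sigma)+1$. If $p'(\sigma)<\lambda$, the parent either keeps its $p'$-tag or has $q'$-tag at least $\delta$. The nodes $\sigma$ with $\sigma(0)\in F$ which are tagged $\infty$ are the same in $p'$ and $q'$, and no other new node of length greater than one is tagged $\infty$. Hence $q'$ is a condition, and $p'\approx_{\beta,F}q'$.
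\end{proof}

\begin{lem} \label{lem:invariance}
Let $\A\subseteq2^\omega$ be $\mathbf{\Pi}^0_\alpha$, where $1\leq\alpha<\ck$. If $p\approx_{2+\alpha,F}q$ and $p$ forces $D_F\in\A$, then so does $q$.
\end{lem}
\begin{proof}
Say that $\beta$ \emph{works} for $\A$ if the statement holds with $\beta$ in place of $2+\alpha$. If $\beta$ works, so does every larger ordinal. If $\beta$ works for countably many sets, it works for their intersection.

Suppose $\A$ is clopen, $p\approx_{2,F}q$, and $q$ does not force $D_F\in\A$. Extend $q$ to a condition $q'$ which tags all nodes relevant to $\A$ and ensures that $D_F\notin\A$. Lemma \ref{lem:retag} gives $p'\supseteq p$ with $p'\approx_{1,F}q'$, and $p'$ ensures the same. So $2$ works for clopen sets.

If $\beta$ works for $\A$, then $\beta+1$ works for its complement. Indeed, suppose $p\approx_{\beta+1,F}q$ and $q$ does not force $D_F\notin\A$. Some $q'\supseteq q$ forces $D_F\in\A$, so by Lemma \ref{lem:retag} some $p'\supseteq p$ does too. The lemma now follows by induction on $\alpha$.
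\end{proof}

Fix a tagging $h$ with $\omega_1^h=\ck$ which lies in every comeager $\Delta^1_1$ set. Then every $\Delta^1_1$ property of $h$ is forced by some $p\subseteq h$. Every node $\sigma$ has children with all tags in $\Lambda$ below $h(\sigma)$, and every node tagged $\infty$ has a child tagged $\infty$.

Let $G=\{\sigma:h(\sigma)\neq0\}$, and let $G_r$ be the part of $G$ with root $\langle r\rangle$. The nodes of $G_r$ tagged $\infty$ form a path $f_r$. For finite $F$ and arbitrary $B\subseteq\omega$, define
\[ \M_F=\HYP(D_F(h)),\qquad\M_B=\bigcup\{\M_F:F\subseteq B\text{ finite}\}. \]
Each $\M_F$ satisfies $\SAC$, and each $\M_B$ satisfies $\ACA$. Since $\omega_1^h=\ck$, every set in $\M_F$ is computable from $H_\alpha(D_F(h))$ for some $\alpha<\ck$.

\begin{lem} \label{lem:paths}
For every $B\subseteq\omega$:
\begin{enumerate}
\item if $a\in\Lambda\setminus\ck$, then $\M_B$ contains no jump hierarchy on $\Lambda_{\leq a}$;
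\item $G_r$ has a path in $\M_B$ if and only if $r\in B$, in which case $f_r$ is the only one;
\item if $B$ is infinite, then $\ATR_0$ fails in $\M_B$.
\end{enumerate}
\end{lem}
\begin{proof}
If an arithmetical predicate without set parameters has a solution in $\HYP(h)$, then it has a hyperarithmetic one. To see this, write the solution as $\Phi_e^{H_\alpha(h)}$. The set of $u$ for which $\Phi_e^{H_\alpha(u)}$ is a solution is $\Delta^1_1$ and nonmeager, so it has a hyperarithmetic member.

This proves (1), because such a hierarchy would compute every hyperarithmetic set. It also shows that $\HYP(h)$ contains no descending sequence in $\Lambda$. The tags along a path through $G_r$ other than $f_r$ eventually form such a sequence, so $\M_B$ contains no such path.

To finish (2), suppose $f_r=\Phi_e^{H_\alpha(D_F(h))}$ with $r\notin F$. Let $p\subseteq h$ tag $\langle r\rangle$ and force that $\Phi_e^{H_\alpha(D_F)}$ is the set of nodes $\sigma$ with $\sigma(0)=r$ which are tagged $\infty$. Take the longest such node in $p$, and let $\tau$ be a child of it which is not in the domain of $p$. Extend $p$ to $p_1$ by tagging $\tau$ with $\infty$, and to $p_2$ by tagging $\tau$ with $\omega\beta$. Then $p_1\approx_{\beta,F}p_2$, but they force different values for $\Phi_e^{H_\alpha(D_F)}(\tau)$. For large $\beta$, this contradicts Lemma \ref{lem:invariance}.

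For (3), note that for every $m$, $\M_B$ contains a path through some $G_r$ with $r\geq m$. By (2), no sequence of such paths lies in any $\M_F$. So $\SAC$ fails in $\M_B$, and hence so does $\ATR_0$.
\end{proof}

The last lemma says that information which can be obtained from arbitrarily late paths can be obtained without them. We write $E\geq m$ if every element of $E$ is at least $m$.

\begin{defn}
Fix a finite set $F$, a computable family $\E$ of finite sets, and an arithmetical formula $\phi(n,i,Y)$ with parameters in $\M_F$. A set $E\in\E$ \emph{supports} $(n,i)$ if $\phi(n,i,Y)$ holds for some $Y\in\M_{F\cup E}$. The pair $(n,i)$ is \emph{persistent} if for every $m$, it is supported by some $E\in\E$ with $E\geq m$.
\end{defn}

\begin{lem} \label{lem:persistent}
If for every $n$ some $(n,i)$ is persistent, then there is a function $g\in\M_F$ such that $(n,g(n))$ is persistent for every $n$.
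\end{lem}
\begin{proof}
Define \emph{$\alpha$-support} and \emph{$\alpha$-persistence} by requiring in addition that $Y\leq_TH_\alpha(D_{F\cup E}(h))$. We apply $\Sigma_1$ collection in the admissible set $L_{\ck}[h]$ twice. First, every persistent pair is $\alpha$-persistent for some $\alpha<\ck$. Second, there is a single $\alpha<\ck$ such that for every $n$, some $(n,i)$ is $\alpha$-persistent. It suffices to show that the set of $\alpha$-persistent pairs lies in $\M_F$.

The parameters of $\phi$ are values of $\Delta^1_1$ functions at $D_F(h)$, and $D_F$ can be computed from $D_{F\cup E}$ by a fixed procedure. So there is a uniformly $\Delta^1_1$ sequence of sets $\A_{n,i}$ such that $E$ $\alpha$-supports $(n,i)$ if and only if $D_{F\cup E}(h)\in\A_{n,i}$. Their Borel ranks are bounded below $\ck$. Choose $\beta$ so that Lemma \ref{lem:invariance} applies to all of them with $\approx_\beta$. We claim that $(n,i)$ is $\alpha$-persistent if and only if:
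\begin{quote}
($*$) for every $m$ there are $E\in\E$ with $E\geq m$ and a condition $q$, such that $q$ forces $D_{F\cup E}\in\A_{n,i}$ and $q\approx_{\beta+1,F}h\restriction\operatorname{dom}q$.
\end{quote}

If $(n,i)$ is $\alpha$-persistent, we can take $q\subseteq h$. Conversely, suppose that ($*$) holds, but that no $E\geq m$ in $\E$ $\alpha$-supports $(n,i)$. Let $p\subseteq h$ force the latter statement. By increasing $m$, we may assume that $\sigma(0)<m$ for all $\sigma\in\operatorname{dom}p$. Take $E$ and $q$ from ($*$), and let $p'=h\restriction(\operatorname{dom}p\cup\operatorname{dom}q)$. By Lemma \ref{lem:retag}, there is $q'\supseteq q$ with $p'\approx_{\beta,F}q'$.

Let $q''$ agree with $q'$ on the nodes $\sigma$ with $\sigma(0)\in E$, and with $p'$ on the rest. Then $q''$ is a condition and $q''\approx_{\beta,F\cup E}q'$. So $q''$ forces $D_{F\cup E}\in\A_{n,i}$. But $q''\supseteq p$. This contradiction proves the claim.

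Now ($*$) is arithmetical in the forcing relation, $D_F(h)$, and the sequence of sets $\{\sigma:h(\sigma)\leq\xi\}$ for $\xi<\omega(\beta+1)$. This sequence is hyperarithmetic in $G$ by transfinite recursion: $h(\sigma)=0$ if and only if $\sigma\notin G$, and for $\xi>0$, $h(\sigma)\leq\xi$ if and only if all children of $\sigma$ have tags below $\xi$. So the set of pairs which satisfy ($*$) lies in $\M_F$.
\end{proof}

\subsection{Names}

Our axioms will refer to sets by means of numbers. View each $z$ as a triple $\langle a,e,F_z\rangle$, where $F_z$ is a finite set.

\begin{defn}
We say that \emph{$z$ names $X$} if $a\in\Lambda$ and there are
\begin{itemize}
\item a set $Q$ which is a union of paths, one through each $G_r$ with $r\in F_z$, and
\item a jump hierarchy $H$ on $\Lambda_{\leq a}$ starting with $G\oplus Q$,
\end{itemize}
such that $X=\Phi_e^H$.
\end{defn}

This is a $\Sigma^1_1$ formula whose only set parameter is $G$. Every set in $\M_B$ has infinitely many names there. By Lemma \ref{lem:paths}, each $z$ names at most one set in $\M_B$, and $z$ names $X$ in $\M_B$ if and only if $F_z\subseteq B$ and $z$ names $X$ in $\M_{F_z}$.

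Let $C_{z,v}=\{\langle z,v,c\rangle:c\in\omega\}$ and $C_z=\bigcup_vC_{z,v}$. We think of a path through $G_r$, where $r\in C_{z,v}$, as giving the advice $v$ about the set named by $z$.

In both of the following proofs we build $B$ in stages $z=0,1,\dots$. We keep the finite set $F$ of numbers put into $B$ so far, and a threshold $m$ which never decreases. Only numbers which are at least $m$ may be added. We begin stage $z$ by raising $m$ above $F\cup F_z$. This ensures that $z$ names $X$ in $\M_B$ if and only if it does so in $\M_F$ at the start of stage $z$.

\subsection{Unique choice}

\begin{thm} \label{thm:unique}
There is a $\Sigma^1_3$ sentence $\chi$, provable in $\ATR_0$, such that $\ACA+\chi$ proves unique choice, but $\ATR_0$ fails in some $\omega$-model of $\ACA+\chi$.
\end{thm}
\begin{proof}
Let $X=\langle U_n\rangle_n$ be a sequence of trees. Say that $n$ is \emph{marked for $X$} if there are $z$ and $r\in C_{z,n}$ such that $z$ names $X$ and $G_r$ has a path. This is $\Sigma^1_1$, so the following statements are $\Pi^1_2$ in $G$:
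\begin{itemize}
\item[(U1)] for every such $X$, either there is a sequence of paths through the $U_n$, or some $n$ is marked for $X$;
\item[(U2)] if $n$ is marked for $X$ and $U_n$ has a path, then $U_n$ has two paths.
\end{itemize}
Together they imply unique choice. Let $\chi$ say that either $\ATR_0$ holds, or some $G$ satisfies (U1) and (U2). By Lemma \ref{lem:paths}(3), it remains to find an infinite $B$ such that (U1) and (U2) hold in $\M_B$.

During the construction we keep a finite list of \emph{protected} trees in $\M_F$. We ensure that no protected tree has exactly one path in $\M_F$.

At stage $z$, we act only if $z$ names a sequence of trees $\langle U_n\rangle_n$ in $\M_F$ and some $U_n$ has no path in $\M_F$. In that case, fix such an $n$ and protect $U_n$. Let $\E$ be the family of finite subsets of $C_{z,n}$. For each protected tree $U$ with no path in $\M_F$, let $S_t(U)$ be the set of paths through $U$ which lie in $\M_{F\cup E}$ for some $E\in\E$ with $E\geq t$. These sets decrease as $t$ grows.

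We claim that either $S_t(U)$ is empty for large $t$, or it has at least two elements for all $t$. If not, there is a path $y$ such that $S_t(U)=\{y\}$ for all large $t$. Let $\phi(l,i,Y)$ say that $Y$ is a path through $U$ with $Y(l)=i$. Then $(l,i)$ is persistent if and only if $y(l)=i$. By Lemma \ref{lem:persistent}, $y\in\M_F$, which is a contradiction.

Raise $m$ so that $S_m(U)$ is empty for each $U$ of the first kind. Then choose a nonempty $E\in\E$ with $E\geq m$ which is so large that each $U$ of the second kind has two paths in $\M_{F\cup E}$. Add $E$ to $F$. This completes stage $z$.

We act infinitely often, so $B$ is infinite. If $n$ is marked for $\langle U_n\rangle_n$ in $\M_B$, then $U_n$ is protected from some stage on, so (U2) holds. For (U1), let $z$ name $X$. If we acted at stage $z$, then some $n$ is marked for $X$. Otherwise every $U_n$ had a path in $\M_F$ at that stage, and $\M_F\models\SAC$.
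\end{proof}

In particular, Theorem \ref{thm:parallel} does not extend to all $\Sigma^1_3$ theories.

\subsection{$\omega$-models}

Lemma \ref{lem:many_guesses} requires the number of rounds to be fixed before the instance is chosen. With $\Sigma^1_1$ induction, the number of rounds may depend on the instance. We exploit this by giving the student a bounded list of pieces of advice, one of which is correct.

\begin{thm} \label{thm:omega}
There is a $\Sigma^1_3$ sentence $\chi$, provable in $\ATR_0$, such that $\ACA+\chi$ together with $\Sigma^1_1$ induction proves $\DCA$, but $\ATR_0$ fails in some $\omega$-model of $\ACA+\chi$. In particular, every $\omega$-model of $\ACA+\chi$ satisfies $\DCA$.
\end{thm}
\begin{proof}
In this proof, an \emph{array} is a sequence of trees $\langle U_{n,i}\rangle_{n,\,i<2}$. It has a \emph{conflict} if $U_{n,0}$ and $U_{n,1}$ both have paths for some $n$. We identify sets with their characteristic functions.

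Let $r\in C_{z,v}$. We call $r$ \emph{active} if $G_r$ has a path and, in case $v=2w+1$, the number $w$ names a set. We call $r$ \emph{refuted} if $z$ names an array $\langle U_{n,i}\rangle$ and one of the following holds:
\begin{itemize}
\item $v=2n$, and $U_{n,0}$ or $U_{n,1}$ has a path;
\item $v=2w+1$, the number $w$ names a set $g$, and $U_{n,1-g(n)}$ has a path for some $n$.
\end{itemize}
Both properties are $\Sigma^1_1$, so the following statements are $\Pi^1_2$ in $G$:
\begin{itemize}
\item[(D1)] every set has a name;
\item[(D2)] for each $z$, there is no sequence of paths through $3^{z+1}$ distinct trees $G_r$ with $r\in C_z$;
\item[(D3)] if $z$ names an array, $S$ is finite, and some sequence of sets witnesses that every $r\in S$ is refuted, then either the array has a conflict or some $r\in C_z\setminus S$ is active.
\end{itemize}
Let $\chi$ say that either $\ATR_0$ holds, or some $G$ satisfies (D1)--(D3).

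We first derive $\Delta^1_1$ comprehension from (D1)--(D3) and $\Sigma^1_1$ induction. Suppose that for each $n$ exactly one of $U_{n,0},U_{n,1}$ has a path, but that $\{n:U_{n,1}\text{ has a path}\}$ does not exist. Let $z$ name this array. Then every active $r\in C_z$ is refuted. By (D3) and $\Sigma^1_1$ induction on $t$, there is a $t$-element subset of $C_z$ together with a sequence of witnesses that its elements are active and refuted. For $t=3^{z+1}$, this contradicts (D2).

It remains to find an infinite $B$ such that (D1)--(D3) hold in $\M_B$. At stage $z$, we act only if $z$ names an array $\langle U_{n,i}\rangle$ in $\M_F$. Let $\phi(n,i,Y)$ say that $i<2$ and $Y$ is a path through $U_{n,i}$. Let $\E$ consist of the finite sets $E$ such that
\[ E\cap C_y=\emptyset\ \text{ for }y<z,\qquad|E\cap C_y|\leq3^{y-z}\ \text{ for }y\geq z. \]
Call $E$ \emph{available} if $E\in\E$ and $E\geq m$. We follow the first case which applies.

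\underline{Case 1.} For some $n$, each of $(n,0)$ and $(n,1)$ is supported by an available set. Add two such sets to $F$. The array now has a conflict.

\underline{Case 2.} For some $n$, neither $(n,0)$ nor $(n,1)$ is persistent. Raise $m$ so that no available set supports either pair. Then add one element $r_z\geq m$ of $C_{z,2n}$ to $F$.

\underline{Case 3.} Otherwise, Lemma \ref{lem:persistent} gives $g\in\M_F$ such that every $(n,g(n))$ is persistent. Since Case 1 fails, no available set supports any $(n,1-g(n))$. Let $w$ name $g$ in $\M_F$, and add one element $r_z\geq m$ of $C_{z,2w+1}$ to $F$.

This completes the construction. An array of finite trees falls under Case 2, so $B$ is infinite. We already know that (D1) holds. Stage $x$ adds at most $2\cdot3^{y-x}$ elements of $C_y$ if $x\leq y$, and none if $x>y$. Hence $|B\cap C_y|\leq3^{y+1}-1$, which gives (D2).

For (D3), suppose that $z$ names an array with no conflict in $\M_B$. Then Case 2 or Case 3 applied at stage $z$, and $r_z$ is active. From stage $z$ on, we add nothing from $C_y$ for $y<z$, and one element of $C_z$. For $y>z$, we add at most
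\[ \sum_{z<x\leq y}2\cdot3^{y-x}=3^{y-z}-1 \]
elements of $C_y$. So every finite set of numbers added from stage $z$ on was available when $r_z$ was chosen. By the choice of $r_z$, it follows that $r_z$ is not refuted in $\M_B$. Thus $r_z\notin S$ for every $S$ as in (D3), as desired.
\end{proof}

The sentences in Theorems \ref{thm:unique} and \ref{thm:omega} begin with an existential quantifier over $G$. We do not know if they can be replaced by $\Pi^1_2$ sentences. We also do not know if Theorem \ref{thm:omega} holds with $\SAC$ in place of $\DCA$.

\end{document}
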